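\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\QK}{\mathrm{QK}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\codim}{codim}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
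\title{A birational proof of the Peterson isomorphism in $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the isomorphism, conjectured by Lam, Li, Mihalcea and Shimozono and first proved by Kato, between the localized equivariant $K$-homology of the affine Grassmannian and the localized equivariant quantum $K$-theory of the flag variety. The proof lets a rank one subgroup of the loop group act on rational curves, and uses birational invariance to reduce to an identity in $K_T(\PP^1)$. We also derive the closed formula for the Pontryagin structure constants directly.
\end{abstract}
\maketitle

\section{The $K$-Peterson isomorphism}\label{sec:intro}
The purpose of this note is to explain, with few tools, why the affine Grassmannian and the quantum $K$-theory of the flag manifold have the same Schubert structure constants. This was predicted by Lam, Li, Mihalcea and Shimozono \cite{LLMS}, on the model of Peterson's theorem in homology \cite{P,LS,LL}.

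Fix a simple, simply-connected complex group $G$ of rank $r$, and opposite Borel subgroups $B,B^-$ meeting in a maximal torus $T$. Write $W$ for the Weyl group, $Q^\vee$ for the coroot lattice, and $W_\af^-$ for the set of minimal representatives of $W_\af/W$, where $W_\af=W\ltimes Q^\vee$. Let $R(T)$ be the representation ring of $T$. The quantum $K$-ring $\QK_T(X)$ of $X=G/B$ and the Pontryagin ring $K_0^T(\Gr)$ of the affine Grassmannian have Schubert bases $\{\cO^w\}_{w\in W}$ and $\{\cO_x\}_{x\in W_\af^-}$, over $R(T)[[q]]$ and $R(T)$ respectively. Put
\[
\cO^u\star\cO^v=\sum_{w,d}N_{u,v}^{w,d}\,q^d\,\cO^w,\qquad \cO_x\cdot\cO_y=\sum_z c_{x,y}^z\,\cO_z .
\]
Here $N_{u,v}^{w,d}=0$ if $d\in Q^\vee=H_2(X)$ is not effective, and $c_{x,y}^z=0$ if $z\notin W_\af^-$. The next two statements are Conjectures 1 and 2 of \cite{LLMS}.

\begin{thm}\label{T:constants}
For $ut_\lambda,vt_\mu\in W_\af^-$, $w\in W$ and $\eta\in Q^\vee$, we have
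\[ c_{ut_\lambda,vt_\mu}^{wt_{\lambda+\mu+\eta}}=N_{u,v}^{w,\eta}. \]
\end{thm}

In particular each product $\cO^u\star\cO^v$ is a finite sum, so $\star$ is defined on the Laurent polynomials $K_T(X)[q^{\pm1}]$.

\begin{thm}\label{T:iso}
Invert the classes $\cO_{t_\nu}$ with $\nu$ antidominant. There is an isomorphism of $R(T)$-algebras
\[
\Psi:K_0^T(\Gr)[\cO_{t_\nu}^{-1}]\longrightarrow \big(K_T(X)[q^{\pm1}],\star\big),\qquad
\cO_{wt_\lambda}\cO_{t_\nu}^{-1}\longmapsto q^{\lambda-\nu}\cO^w .
\]
\end{thm}

The idea is as follows. Three-point invariants are computed by the variety of maps $f:\PP^1\to X$ of a given degree with $f(0)$ and $f(\infty)$ in given Schubert cells. Only its birational type, together with the function $f\mapsto f(1)$, matters. For each affine simple root, these varieties fit together four at a time into a set on which the corresponding $\SL_2$ acts, and this set maps equivariantly to $\PP^1\times\PP^1$. The reflection in $\SL_2$ then gives an identity for $\star$ (Proposition \ref{P:main}), which implies both theorems in a few lines (\S\ref{s:proof}). On the way we prove the closed formula of \cite{LLMS} for the constants $c_{x,y}^z$ (Theorem \ref{T:closed}). No result of \cite{LLMS} is used.

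\begin{remark}
Two proofs of Theorems \ref{T:constants} and \ref{T:iso} are known to us. Kato \cite{Kato} passes through the $K$-group of the semi-infinite flag manifold. He uses the $J$-function, reconstruction, and his theorem that semi-infinite Richardson varieties have rational singularities. Chow and Leung \cite{CL} build a Seidel-type homomorphism from moduli stacks of sections of flag bundles. They prove it multiplicative by virtual localization and degeneration, and compute it by a Bia{\l}ynicki-Birula decomposition of stacks. Both methods also treat $G/P$, which we do not consider. Our argument needs none of this machinery. It involves no moduli space other than $\Mb_{0,3}(X,d)$, and no analysis of the boundary of that space. Even the associativity of $\star$ is a consequence and not an input.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The description of rational curves by loops is that of \cite{FM}; our sets $M(x,y)$ are open parts of the Richardson varieties of \cite{Kato}, where the two sides are also matched through Demazure operators. Checking multiplicativity on fixed-point classes follows \cite{CL}. Curves were twisted by loops in \cite{Bel}; see also \cite{CMP}. For the finite simple reflections, Proposition \ref{P:main} amounts to the left Weyl group action studied in \cite{MNS}. Lemma \ref{L:bir} is a birational form of the transversality arguments of \cite{Brion,BCMP}. What appears to be new is the direct proof of Proposition \ref{P:main} for the affine reflection.
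\end{remark}

\begin{remark}
The idea of computing $c_{x,y}^z$ in the fixed-point basis comes from \cite{LL,LSS}, and is described in \cite[\S3.4]{LLMS}. We only observe that it gives a complete proof of Theorem \ref{T:closed} without ideal sheaves, Richardson varieties in the thick flag manifold, or the Peterson subalgebra. Other formulas for these constants are given in \cite{Kum26}.
\end{remark}

\section{Quantum $K$-theory of flag varieties}

\subsection{The affine Weyl group}
Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $\theta$ the highest root, and $2\rho$ the sum of the positive roots. Put $\alpha_0=-\theta$ and $s_0=s_\theta t_{-\theta^\vee}$. For $x=ut_\lambda$ write $\bar x=u$; the group $W_\af$ acts on $R(T)$ through $x\mapsto\bar x$. The simple affine roots are $a_0=\alpha_0+\delta$ and $a_i=\alpha_i$ for $i\neq0$, and
\[ ut_\lambda(\beta+k\delta)=u\beta+(k-\ip{\lambda}{\beta})\delta . \]
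An element $x$ lies in $W_\af^-$ exactly when $x\beta>0$ for all finite roots $\beta>0$. This holds for $x=ut_\lambda$ whenever $\lambda$ is strictly antidominant.

For $0\le i\le r$, call $x$ \emph{$i$-negative} if $\bar x^{-1}\alpha_i<0$, and \emph{$i$-positive} otherwise. Exactly one of $x$ and $s_ix$ is $i$-negative. Set $|ut_\lambda|=\ell(u)+\ip{\lambda}{2\rho}$. We record two standard facts.

\begin{lemma}\label{L:weyl}
{\rm(a)} Let $x\in W_\af^-$. If $x$ is $i$-negative, then $s_ix>x$ and $s_ix\in W_\af^-$. If $x$ is $i$-positive, then $s_ix<x$ or $s_ix\in xW$.

{\rm(b)} If $x\in W_\af$ is $i$-negative, then $|s_ix|=|x|-1$.
\end{lemma}
\begin{proof}
(a) Write $x^{-1}a_i=\beta+k\delta$, so that $\beta=\bar x^{-1}\alpha_i$. The root $x\beta=a_i-k\delta$ has the sign of $\beta$, and it is negative exactly when $k>0$. So $x$ is $i$-negative exactly when $k>0$. In that case $s_ix>x$, and $s_ix\in W_\af^-$ because $x$ sends no finite root to $a_i$. If $k<0$ then $s_ix<x$, and if $k=0$ then $s_ix=xs_\beta$.

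(b) Multiplying $x$ on the right by a translation does not change $|s_ix|-|x|$, so we may assume $x=ut_\lambda\in W_\af^-$. Recall that $\ell(x)$ is the sum over $\beta>0$ of the absolute values of $\ip{\lambda}{\beta}+\chi_\beta$, where $\chi_\beta=1$ if $u\beta<0$ and $\chi_\beta=0$ otherwise. These integers are $\le0$, since $x\beta>0$. Thus $|\cdot|=-\ell$ on $W_\af^-$, and (a) applies.
\end{proof}

\subsection{The quantum product}
Varieties are complex and may be reducible. We use equivariant $K$-theory as in \cite{CG}, and $e^\omega$ is the class of the character of weight $\omega$. If a connected reductive group $H$ with maximal torus $T$ acts on $Z$, then its Weyl group acts on $K_T(Z)$ by translating sheaves. This action is semilinear over $R(T)$. It commutes with products, and with pull-back and push-forward along $H$-equivariant maps. We rely on the following classical results.
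\begin{enumerate}
\item[(A)] A projective variety with an algebraic group action has a projective equivariant resolution which is an isomorphism over the smooth locus \cite[Ch.~3]{Kol}. If $Y$ has rational singularities, for instance if it is smooth or has finite quotient singularities, then $R\pi_*\cO_Z=\cO_Y$ for every resolution $\pi:Z\to Y$ \cite[\S5.1]{KM}.
\item[(B)] Schubert varieties in $X$ and in $\Gr$ have rational singularities \cite[Thm.~8.2.2]{KumBook}.
\item[(C)] For effective $d$, the Kontsevich space $\Mb_{0,3}(X,d)$ is projective, has pure dimension $\dim X+\ip{d}{2\rho}$, and has finite quotient singularities. The variety $\Mor_d$ of degree $d$ maps $\PP^1\to X$, with marked points $0,1,\infty$, is a smooth dense open subset \cite[Thms.~1--3]{FP}.
\end{enumerate}

Let $\cO^w$ and $\cO_{X(w)}$ be the classes of the structure sheaves of $\overline{B^-wB/B}$ and $\overline{BwB/B}$. Each family is a basis of $\QK:=\QK_T(X)[q^{-1}]$ over $R_q:=R(T)[[q]][q^{-1}]$, where $q$ stands for the variables $q_i=q^{\alpha_i^\vee}$, $1\le i\le r$. The evaluation maps on the spaces $\Mb_{0,3}(X,d)$ define a symmetric $R_q$-bilinear operation on $\QK$,
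\[ F(a,b)=\sum_d q^d\,(\ev_1)_*(\ev_0^*a\cdot\ev_\infty^*b). \]
It commutes with the action of $W$, which fixes $q$. The operator $F(\,\cdot\,,1)$ is the identity modulo $q$, hence invertible. The product of Givental and Lee \cite{Giv,Lee} is defined by
\begin{equation}\label{E:star}
F(a\star b,1)=F(a,b).
\end{equation}
Indeed, pairing \eqref{E:star} with a third class $c$ says that the quantum metric of $a\star b$ and $c$ is the series of three-point invariants of $a,b,c$. Clearly $\star$ is commutative, with unit $1=\cO^{\id}$, and $W$ preserves it.

\subsection{Birational classes}\label{s:bir}
Let $S$ be a $T$-stable constructible subset of a projective $T$-variety that maps equivariantly to $X$. A \emph{model} of $S$ is a smooth projective $T$-variety $Z$ of pure dimension $\dim S$, with an equivariant map $\phi:Z\to X$, such that $Z$ and $S$ become equivariantly isomorphic over $X$ once subsets of smaller dimension are removed. Define
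\[ [S]=\phi_*[\cO_Z]\in K_T(X),\qquad [\emptyset]=0 . \]
By (A), models exist, any two are dominated by a third, and $[S]$ is therefore well defined. In characteristic zero an injective morphism is birational onto its image. Hence \emph{if an equivariant morphism over $X$ is injective on $S$, then $S$ and its image have the same dimension and the same class.}

Let $H\subset G$ be a connected reductive subgroup containing $T$. Let $\cB$ be its flag variety, and $B_0,B_\infty\supset T$ two opposite Borel subgroups of $H$. The Lie algebra of $H\times H$ is the sum of those of the diagonal and of $B_0\times B_\infty$. Consequently:
\begin{enumerate}
\item[(T)] An equivariant map from a smooth $H$-variety $Z$ to $\cB^2$ is transverse to every equivariant map from a smooth $(B_0\times B_\infty)$-variety $Y$ to $\cB^2$.
\end{enumerate}
By cutting into smooth invariant pieces we obtain, for arbitrary invariant constructible sets $Z$ and $Y$,
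\begin{equation}\label{E:dim}
\dim(Z\times_{\cB^2}Y)\le\dim Z+\dim Y-\dim\cB^2 .
\end{equation}

\begin{lemma}\label{L:bir}
Let $A$ be a projective $H$-variety with equivariant maps $p:A\to\cB^2$ and $\phi:A\to X$. Let $\Gamma\subset A$ be constructible and $H$-stable, and let $n\in\Z$. Suppose that for every $(B_0\times B_\infty)$-orbit $C\subset\cB^2$, the set $\Gamma_C=\Gamma\cap p^{-1}(C)$ is empty or has dimension $n-\codim C$. Let $Z$ be an $H$-equivariant resolution of the (possibly empty) union of the $n$-dimensional components of $\overline\Gamma$. Then, with $p$ and $\phi$ regarded as maps on $Z$,
\[ [\Gamma_C]=\phi_*\,p^*[\cO_{\overline C}]\qquad\text{for every }C. \]
\end{lemma}
\begin{proof}
Put $k=n-\codim C$. Take a $(B_0\times B_\infty)$-equivariant resolution $Y\to\overline C$ which is an isomorphism over $C$. By (T), the projective variety $Z'=Z\times_{\cB^2}Y$ is smooth, and is empty or of pure dimension $k$. By (B) and base change for transverse maps, $p^*[\cO_{\overline C}]$ is the push-forward of $[\cO_{Z'}]$.

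Since $\dim\Gamma\le n$, some dense open $H$-stable set $Z^\circ\subset Z$ is identified with a subset of $\Gamma$ in such a way that $Z\setminus Z^\circ$ and $\Gamma\setminus Z^\circ$ have dimension less than $n$. Apply \eqref{E:dim} to the pairs $(Z\setminus Z^\circ,Y)$, $(Z,Y\setminus C)$ and $(\Gamma\setminus Z^\circ,C)$. It shows that the complement of $Z^\circ\cap p^{-1}(C)$ has dimension less than $k$, both in $Z'$ and in $\Gamma_C$. So either $Z'$ and $\Gamma_C$ are both empty, or $Z'$ is a model of $\Gamma_C$.
\end{proof}

For $x=ut_\lambda$ and $y=vt_\mu$ in $W_\af$, define $\sigma^x=q^\lambda\cO^u$, $\sigma_y=q^{-\mu}\cO_{X(v)}$, and
\[ M(x,y)=\{f\in\Mor_{\mu-\lambda}\mid f(0)\in B^-uB/B,\ f(\infty)\in BvB/B\}. \]
We map $M(x,y)$ to $X$ by $f\mapsto f(1)$. By (C) and (T) for $H=G$,
\begin{equation}\label{E:dimM}
M(x,y)\text{ is empty or of dimension }|y|-|x| .
\end{equation}
Let $F_0(a,b)$ be the coefficient of $q^0$ in $F(a,b)$. By (A), (C) and the projection formula, $F$ may be computed on resolutions of the Kontsevich spaces. So Lemma \ref{L:bir}, with $\Gamma=\Mor_{\mu-\lambda}$, $p=(\ev_0,\ev_\infty)$ and $\phi=\ev_1$, gives
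\begin{equation}\label{E:F0}
F_0(\sigma^x,\sigma_y)=[M(x,y)].
\end{equation}
Both sides vanish if $\mu-\lambda$ is not effective.

\subsection{Curves as loops}
This subsection is about sets only. Let $\zeta$ be the coordinate on $\PP^1$, and $U$ the unipotent radical of $B$. Put $\cK_0=\C((\zeta))$, $\cK_\infty=\C((\zeta^{-1}))$, and
\begin{gather*}
\cI_0=\{h\in G(\C[[\zeta]])\mid h(0)\in B^-\},\qquad
\cI_\infty=\{h\in G(\C[[\zeta^{-1}]])\mid h(\infty)\in B\},\\
\cL=G(\C[\zeta^{\pm1}])\big/\,T\,U(\C[\zeta^{\pm1}]),\qquad
\cL_j=G(\cK_j)\big/\,T\,U(\cK_j)\quad(j=0,\infty).
\end{gather*}
Here $T$ consists of constant loops. For $x=ut_\lambda$, let $\dot x$ denote the loop $\dot u\zeta^\lambda$, with $\dot u\in G$ a lift of $u$, and also its coset. By the Iwasawa and Bruhat decompositions, $\cL_j$ is the disjoint union of the orbits $\cI_j\dot x$, $x\in W_\af$. Say that $g\in\cL$ has \emph{type} $(x,y)$ if its images in $\cL_0$ and $\cL_\infty$ lie in $\cI_0\dot x$ and $\cI_\infty\dot y$. Let $f_g:\PP^1\to X$ be the extension of $\zeta\mapsto g(\zeta)B$.

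\begin{lemma}\label{L:loops}
The map $g\mapsto f_g$ is a bijection from the elements of type $(x,y)$ to $M(x,y)$.
\end{lemma}
\begin{proof}
Let $g$ have type $(ut_\lambda,vt_\mu)$, and let $\xi$ be a highest weight vector of weight $\omega$ in a $G$-module. In $\cL_0$ we have $g=h\dot u\zeta^\lambda$ with $h\in\cI_0$. Hence $f_g(0)=h(0)uB\in B^-uB/B$, and the lowest exponent in the Laurent polynomial $g(\zeta)\xi$ is $\ip{\lambda}{\omega}$. In the same way $f_g(\infty)\in BvB/B$, and the highest exponent is $\ip{\mu}{\omega}$. Since $g(\zeta)\xi$ has no zero on $\C^*$, the degree of $f_g$ is $\mu-\lambda$.

Conversely, every $f:\PP^1\to X$ is some $f_g$, because $B$-bundles on $\C^*$ are trivial. Its lifts to $\cL$ are then the elements $g\zeta^\eta$, $\eta\in Q^\vee$. Passing from $g$ to $g\zeta^\eta$ multiplies both entries of the type on the right by $t_\eta$. So each $f\in M(x,y)$ has exactly one lift of type $(x,y)$.
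\end{proof}

\subsection{The reflection identity}
For $0\le i\le r$ we define operators $S_i,S_i'$ on $\QK$, semilinear with respect to the action of $\bar s_i$ on $R_q$. For $i$-negative $x$ and $i$-positive $y$, put
\begin{equation}\label{E:S}
\begin{aligned}
S_i\sigma^x&=e^{\alpha_i}\sigma^x+(1-e^{\alpha_i})\sigma^{s_ix}, &\qquad S_i\sigma^{s_ix}&=\sigma^{s_ix},\\
S'_i\sigma_y&=e^{-\alpha_i}\sigma_y+(1-e^{-\alpha_i})\sigma_{s_iy}, & S'_i\sigma_{s_iy}&=\sigma_{s_iy}.
\end{aligned}
\end{equation}
These rules respect the relations $\sigma^{xt_\eta}=q^\eta\sigma^x$ and $\sigma_{yt_\eta}=q^{-\eta}\sigma_y$, so the operators are well defined. Both are involutions.

\begin{prop}\label{P:main}
For $0\le i\le r$ and $a,b\in\QK$, we have $S_i(a)\star S_i'(b)=\bar s_i(a\star b)$.
\end{prop}
\begin{proof}
By \eqref{E:star} and the $W$-equivariance of $F(\,\cdot\,,1)$, we must show that $F(S_ia,S_i'b)=\bar s_iF(a,b)$. Both sides are semilinear in $a$ and in $b$, and any coefficient becomes the constant term after $a$ is multiplied by a monomial in $q$. So it suffices to fix an $i$-negative $x$ and an $i$-positive $y$, and to prove
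\begin{equation}\label{E:goal}
F_0(S_ia,S_i'b)=\bar s_iF_0(a,b)\qquad\text{for } a\in\{\sigma^x,\sigma^{s_ix}\},\ b\in\{\sigma_y,\sigma_{s_iy}\}.
\end{equation}

\emph{Step 1: a group of semisimple rank one.} Let $k=1$ if $i=0$, and $k=0$ otherwise. With $U_\beta$ denoting a root subgroup, let $H\subset G(\C[\zeta^{\pm1}])$ be generated by
\[ B_0=T\,U_{-\alpha_i}(\C\zeta^{k})\qquad\text{and}\qquad B_\infty=T\,U_{\alpha_i}(\C\zeta^{-k}). \]
Evaluation at $\zeta=1$ identifies $H$ with the reductive subgroup of $G$ with roots $\pm\alpha_i$, and takes $\dot s_i\in H$ to a lift of $\bar s_i$. The groups $B_j=H\cap\cI_j$ are opposite Borel subgroups of $H$. Let $o_j$ be the point of $\cB\cong\PP^1$ fixed by $B_j$. The minimal parahoric subgroup of $G(\cK_j)$ attached to $s_i$ is
\[ \cP_j=\cI_jH=\cI_j\sqcup\cI_j\dot s_iB_j,\qquad\text{and}\qquad \cP_j/\cI_j=H/B_j=\cB . \]

\emph{Step 2: a set on which it acts.} Since $x$ is $i$-negative, $B_0$ fixes $\dot x\in\cL_0$. Thus $\cP_0\dot x$ is the union of the orbits $\cI_0\dot x$ and $\cI_0\dot s_i\dot x$. These are distinct, so the stabilizer of $\dot x$ in $\cP_0$ lies in $\cI_0$. Therefore $h\dot x\mapsto h\cI_0$ is an $H$-equivariant map $p_0:\cP_0\dot x\to\cB$, whose fibre over $o_0$ is $\cI_0\dot x$. Likewise $B_\infty$ fixes $\dot y\in\cL_\infty$, and we get $p_\infty:\cP_\infty\dot y\to\cB$, whose fibre over $o_\infty$ is $\cI_\infty\dot y$.

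Let $\Gamma\subset\cL$ consist of the elements whose images lie in $\cP_0\dot x$ and $\cP_\infty\dot y$. It is $H$-stable, and $p=(p_0,p_\infty):\Gamma\to\cB^2$ is equivariant. Lemma \ref{L:loops} identifies the preimages $\Gamma_C$ of the four $(B_0\times B_\infty)$-orbits $C$ as follows:
\[
\begin{array}{c|cccc}
\overline C& \{(o_0,o_\infty)\} & \cB\times\{o_\infty\} & \{o_0\}\times\cB & \cB\times\cB\\ \hline
\Gamma_C & M(x,y) & M(s_ix,y) & M(x,s_iy) & M(s_ix,s_iy)
\end{array}
\]
By \eqref{E:dimM} and Lemma \ref{L:weyl}(b), each variety in the second row is empty or has dimension $n-\codim C$, where $n=|y|-|x|+2$.

\emph{Step 3: an algebraic structure.} These four sets of maps $\PP^1\to X$ are disjoint, as the values at $0$ and $\infty$ show, and their degrees are bounded. So for large $m$ the map
\[ \epsilon:\Gamma\to X^m,\qquad g\mapsto\big(f_g(1),f_g(2),\dots,f_g(m)\big) \]
is injective. It is a morphism on each of the four varieties. It is equivariant for the algebraic action of $H$ on $X^m$ in which $h$ acts by $(h(1),\dots,h(m))$.

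Embed $\Gamma$ in $A=\cB^2\times X^m$ by $(p,\epsilon)$, and let $\phi:A\to X$ be the projection to the first copy of $X$. The image of $(p_j,\epsilon)$ in $\cB\times X^m$ is
\[ H\cdot\big(\{o_j\}\times\epsilon(p_j^{-1}(o_j))\big). \]
It is constructible by Chevalley's theorem, since $p_j^{-1}(o_j)\subset\Gamma$ is the union of two of the four varieties. As $\epsilon$ is injective, $\Gamma\subset A$ is the fibre product over $X^m$ of these images for $j=0,\infty$. So $\Gamma$ is constructible. The subset $\Gamma_C\subset A$ and the corresponding variety in the table map injectively onto the same subset of $X^m$. By \S\ref{s:bir} they have the same dimension and the same class.

\emph{Step 4: the reflection.} Lemma \ref{L:bir} now applies. On the $H$-variety $Z$ that it provides, define
\[ \Phi(a,b)=\phi_*(p_0^*a\cdot p_\infty^*b)\in K_T(X)\qquad\text{for }a,b\in K_T(\cB). \]
In the first argument identify the basis $[\cO_{o_0}],1$ with $\sigma^x,\sigma^{s_ix}$. In the second identify $[\cO_{o_\infty}],1$ with $\sigma_y,\sigma_{s_iy}$. Then $\Phi=F_0$, by Lemma \ref{L:bir} and \eqref{E:F0}. All the maps defining $\Phi$ are $H$-equivariant, so $\Phi(\bar s_ia,\bar s_ib)=\bar s_i\Phi(a,b)$.

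It remains to compute the reflection on $K_T(\cB)$. It fixes $1$ and exchanges the two point classes. The tangent weights at $o_0$ and $o_\infty$ are $\alpha_i$ and $-\alpha_i$, and restriction to these points shows that
\[ [\cO_{o_\infty}]=e^{\alpha_i}[\cO_{o_0}]+(1-e^{\alpha_i}),\qquad
[\cO_{o_0}]=e^{-\alpha_i}[\cO_{o_\infty}]+(1-e^{-\alpha_i}). \]
Comparing with \eqref{E:S}, the reflection acts as $S_i$ in the first argument and as $S_i'$ in the second. This proves \eqref{E:goal}.
\end{proof}

\section{$K$-homology of the affine Grassmannian}

\subsection{Schubert classes and fixed points}
Let $\Gr=G(\cK_0)/G(\C[[\zeta]])$. For $x\in W_\af^-$, let $\cO_x$ be the class of the structure sheaf of the closure of the $\cI_0$-orbit through $\dot x$.\footnote{This choice of Iwahori subgroup gives exactly the constants of \cite{LLMS}: our $D_w$ is their $y_w$, and Lemma \ref{L:BS} identifies $\cO_x$ with their $l_x=\kappa(y_x)$. Using $B$ in place of $B^-$ would replace $e^\omega$ by $e^{-\omega}$ in $c_{x,y}^z$.} The $T$-fixed points of $\Gr$ are the $\zeta^\lambda$, $\lambda\in Q^\vee$. By the localization theorem their classes $\iota_\lambda$ form a basis of $Q(T)\otimes_{R(T)}K_0^T(\Gr)$, where $Q(T)$ is the fraction field of $R(T)$. The Pontryagin product is the $R(T)$-bilinear product induced by multiplying based loops in a maximal compact subgroup \cite[\S5.1]{LSS}. The fixed points are the cocharacters, so
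\begin{equation}\label{E:iota}
\iota_\lambda\cdot\iota_\mu=\iota_{\lambda+\mu}.
\end{equation}

Let $\K_Q=\bigoplus_{w\in W_\af}Q(T)\,w$ be the twisted group algebra, in which $wf=\bar w(f)\,w$ for $f\in Q(T)$. It acts on $Q(T)\otimes K_0^T(\Gr)$ by
\[ (t_\mu u)(f\iota_\lambda)=u(f)\,\iota_{\mu+u\lambda}\qquad(u\in W). \]
Thus $W$ fixes $\iota_0$, and $t_\mu$ acts as multiplication by $\iota_\mu$. Define $D_i=(1+s_i)(1-e^{-\alpha_i})^{-1}\in\K_Q$, or equivalently
\begin{equation}\label{E:sD}
s_i=e^{\alpha_i}+(1-e^{\alpha_i})D_i .
\end{equation}
These Demazure elements are idempotent and satisfy the braid relations \cite{KK,LSS}. Their products $D_w$ along reduced words form a left $Q(T)$-basis of $\K_Q$, and $D_iD_w=D_{\max(w,s_iw)}$. For a reduced word $w=s_{i_1}\cdots s_{i_m}$, multiplying out gives
\begin{equation}\label{E:b}
D_w=\sum_{\varepsilon\in\{0,1\}^m}\ \prod_{k=1}^m\frac1{1-e^{-\beta_k(\varepsilon)}}\ \ s_{i_1}^{\varepsilon_1}\cdots s_{i_m}^{\varepsilon_m},
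\qquad \beta_k(\varepsilon)=\bar s_{i_1}^{\,\varepsilon_1}\cdots\bar s_{i_k}^{\,\varepsilon_k}\alpha_{i_k}.
\end{equation}

\begin{lemma}\label{L:BS}
If $x\in W_\af^-$ and $w\in xW$, then $D_w\iota_0=\cO_x$.
\end{lemma}
\begin{proof}
Since $D_i\iota_0=\iota_0$ for $i\ne0$, we may take $w=x$. By (B), $\cO_x$ is the push-forward of the structure sheaf of the Bott--Samelson resolution. The fixed points of this resolution are indexed by $\varepsilon\in\{0,1\}^m$. The point $\varepsilon$ lies over $s_{i_1}^{\varepsilon_1}\cdots s_{i_m}^{\varepsilon_m}$ and has the nonzero tangent weights $\beta_k(\varepsilon)$. So the fixed point formula for $\cO_x$ is \eqref{E:b} applied to $\iota_0$.
\end{proof}

\subsection{The closed formula}
Define $b_{w,v},e_{w,v}\in Q(T)$ by
\begin{equation}\label{E:be}
D_w=\sum_vb_{w,v}\,v,\qquad w=\sum_ve_{w,v}\,D_v,
\end{equation}
and let $b_{w,[z]}$ and $e_{w,[z]}$ be their sums over $v\in zW$. The $b_{w,v}$ are read off from \eqref{E:b}. For the $e_{w,v}$, put $w_k=s_{i_1}\cdots s_{i_k}$ and $\gamma_k=\bar w_{k-1}\alpha_{i_k}$. By \eqref{E:sD} we have $w_k=e^{\gamma_k}w_{k-1}+(1-e^{\gamma_k})w_{k-1}D_{i_k}$, and hence
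\begin{equation}\label{E:e}
w=\sum_{\varepsilon\in\{0,1\}^m}\ \prod_{\varepsilon_k=0}e^{\gamma_k}\prod_{\varepsilon_k=1}(1-e^{\gamma_k})\ \ D_{i_1}^{\varepsilon_1}\cdots D_{i_m}^{\varepsilon_m}.
\end{equation}
Formulas \eqref{E:b} and \eqref{E:e} recover Proposition 1 of \cite{LLMS}, and the following is Theorem 2 there.

\begin{thm}\label{T:closed}
For $x,y,z\in W_\af^-$, we have
\[ c_{x,y}^z=\sum_{\lambda,\mu\in Q^\vee}b_{x,[t_\lambda]}\,b_{y,[t_\mu]}\,e_{t_{\lambda+\mu},[z]} . \]
\end{thm}
\begin{proof}
Apply both equations \eqref{E:be} to $\iota_0$. By Lemma \ref{L:BS} we get $\cO_x=\sum_\lambda b_{x,[t_\lambda]}\iota_\lambda$ and $\iota_\nu=\sum_{z\in W_\af^-}e_{t_\nu,[z]}\cO_z$. Now multiply $\cO_x$ by $\cO_y$ using \eqref{E:iota}.
\end{proof}

\subsection{Proof of Theorems \ref{T:constants} and \ref{T:iso}}\label{s:proof}
Define an injective $R(T)$-linear map
\[ \Psi:K_0^T(\Gr)\to\QK,\qquad \cO_x\mapsto\sigma^x\quad(x\in W_\af^-). \]
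It sends $\iota_0=\cO_{\id}$ to $1$. By Lemmas \ref{L:weyl}(a) and \ref{L:BS}, $D_i\cO_x$ equals $\cO_{s_ix}$ if $x$ is $i$-negative, and $\cO_x$ otherwise. Comparing \eqref{E:sD} with \eqref{E:S}, we find
\begin{equation}\label{E:inter}
\Psi\circ s_i=S_i\circ\Psi\qquad(0\le i\le r).
\end{equation}

Given $\lambda\in Q^\vee$, write $t_\lambda=s_{i_1}\cdots s_{i_m}$, and put $S=S_{i_1}\cdots S_{i_m}$ and $S'=S'_{i_1}\cdots S'_{i_m}$. Since $\bar s_{i_1}\cdots\bar s_{i_m}=1$, Proposition \ref{P:main} gives
\[ S(a)\star S'(b)=a\star b\qquad\text{for all }a,b\in\QK . \]
As $S'$ is bijective, we can choose $b$ with $S'(b)=1$. Then $S(a)=a\star b$ for all $a$, and taking $a=1$ shows that $b=S(1)$. By \eqref{E:inter}, for every $\xi\in K_0^T(\Gr)$,
\[ \Psi(\xi\cdot\iota_\lambda)=\Psi(t_\lambda\xi)=S\Psi(\xi)=\Psi(\xi)\star S(1)=\Psi(\xi)\star\Psi(\iota_\lambda). \]
The $\iota_\lambda$ span over $Q(T)$, and $\QK$ has no $R(T)$-torsion. Hence $\Psi$ is multiplicative.

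For $x=ut_\lambda$ and $y=vt_\mu$ in $W_\af^-$, this says that $q^{\lambda+\mu}\,\cO^u\star\cO^v=\sum_zc_{x,y}^z\,\sigma^z$. The coefficient of $q^{\lambda+\mu+\eta}\cO^w$ gives Theorem \ref{T:constants}.

For antidominant $\nu$, the element $\Psi(\cO_{t_\nu})=q^\nu$ is invertible. So $\Psi$ extends to an injective homomorphism from the localization to $K_T(X)[q^{\pm1}]$. Every $\eta\in Q^\vee$ is a difference $\lambda-\nu$ of strictly antidominant elements, and then $q^\eta\cO^w=\Psi(\cO_{wt_\lambda}\cO_{t_\nu}^{-1})$. This proves Theorem \ref{T:iso}. \qed

\section{Examples}
We check the conventions against two products listed in \cite[\S4]{LLMS}. Proposition \ref{P:main} with $b=S_0'(1)$ shows that $S_0\circ s_\theta$ is a multiplication operator. Hence
\begin{equation}\label{E:theta}
S_0(s_\theta a)=a\star S_0(1),\qquad S_0(1)=e^{-\theta}+(1-e^{-\theta})\,q^{-\theta^\vee}\cO^{s_\theta}.
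\end{equation}
This is a rule for multiplying by $\cO^{s_\theta}$; in type $A$, compare \cite[\S5.4]{IINY}.

\subsection{The case $G=\SL_2$}
Here $\theta=\alpha$ is the simple root. For $a=\cO^{s_1}$ we have $s_\theta a=e^{\alpha}a+1-e^{\alpha}$ and $S_0a=a$. So the left side of \eqref{E:theta} is $e^{-\alpha}a+(1-e^{-\alpha})S_0(1)$, and we obtain the known relation
\[ \cO^{s_1}\star\cO^{s_1}=q\,S_0(1)=(1-e^{-\alpha})\cO^{s_1}+e^{-\alpha}q . \]

\subsection{The case $G=\SL_3$}
Take $a=\cO^{s_1}$ again. The class $1-a$ is $e^{-\omega_1}$ times a $G$-equivariant line bundle, where $\omega_1$ is the first fundamental weight. So $s_\theta a=e^\theta a+1-e^\theta$. Since $s_1$ is $0$-negative and $s_0s_1=s_1s_2t_{-\alpha_2^\vee}$, we have $S_0a=e^{-\theta}a+(1-e^{-\theta})q_2^{-1}\cO^{s_1s_2}$. Then \eqref{E:theta} yields
\[ \cO^{s_1}\star\cO^{s_1s_2s_1}=(1-e^{-\theta})\cO^{s_1s_2s_1}+e^{-\theta}\big(q_1\cO^{s_1s_2}+q_1q_2-q_1q_2\cO^{s_1}\big). \]
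Under $\Psi$, this is the fifth Pontryagin product in the table of \cite[\S4.2]{LLMS}.

\end{document}
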